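\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\LARGE\bf On the boundary of a general plane wave and the existence of its Penrose diagram}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the causal boundary of every plane wave, with an arbitrary time dependent profile. It is a single null line exactly when the geodesic deviation equation oscillates at both ends of lightcone time. In all other cases it contains a piece of codimension one. We then ask when the line is a conformal boundary. A wave with a line boundary has a conformal extension, even one whose metric is merely continuous, if and only if it is conformally flat on an open interval of lightcone time containing two conjugate points. A homogeneous plane wave, singular or not, has such an extension if and only if it is conformally flat. In particular, the maximally supersymmetric wave of eleven dimensions has a one dimensional causal boundary, but not a single conformal boundary point can be attached to it.
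\end{abstract}

\section{Introduction}

In \cite{bn}, Berenstein and Nastase mapped the ten dimensional wave of \cite{bfhp,bmn} into the Einstein static universe, and found that it covers everything except one null line. They took this as evidence that its holographic dual is a quantum mechanical system. They also argued that the eleven dimensional wave has a similar diagram, drawn on a deformed Einstein universe, and left the case of other waves open.

The general plane wave $M$ has the metric
\be
ds^2=-2\,du\,dv-x^TA(u)x\,du^2+dx^2,\qquad u\in(a,b),\quad v\in\R,\quad x\in\R^n,
\label{wave}
\ee
where $n\ge2$, $A$ is a smooth symmetric matrix, and $a,b$ may be finite or infinite. It is conformally flat where $A$ is scalar, that is, a multiple of the identity. Most later work used the causal boundary, which needs no conformal embedding. Marolf and Ross \cite{mr} found a line whenever $A$ is constant with a positive eigenvalue. Hubeny and Rangamani \cite{hr} studied time dependent examples and connected the line with oscillating geodesics. The most general theorems we know are those of Flores and S\'anchez \cite{fs}, who gave sufficient conditions for a line in terms of lower bounds on the profile. On the conformal side, an argument of Horowitz reported in \cite{mr3} excludes smooth compactifications of homogeneous waves with nonzero Weyl tensor, since that tensor would diverge. It does not apply to a metric that is only continuous at the boundary, and continuity is all that is needed to draw light cones there.

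In this paper we give necessary and sufficient conditions for both kinds of boundary. Two values of $u$ are \emph{conjugate} if a nonzero solution of
\be
\ddot x+A(u)x=0
\label{jacobi}
\ee
vanishes at both. The end $b$ is \emph{oscillatory} if every interval $(s,b)$ contains a conjugate pair, and likewise for $a$. We will prove the following.

\begin{itemize}
\item[(A)] The causal boundary of $M$ is a single null line, homeomorphic to a closed interval, if and only if both ends are oscillatory. Otherwise it contains an embedded cube of dimension $n+1$.
\item[(B)] If both ends are oscillatory, $M$ has a conformal extension with a continuous metric if and only if $A$ is scalar on an open interval containing a conjugate pair. In that case it has a smooth one.
\item[(C)] A homogeneous plane wave, oscillatory or not, has a conformal extension with a continuous metric if and only if it is conformally flat.
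\end{itemize}

The hard part is the necessity in (B) and (C), because a continuous metric has no curvature to compute. We will see that near a boundary point a finite range of $u$ is squeezed into a very thin layer. Magnifying the layer gives Minkowski space. The causal relations inside the layer measure a matrix cross ratio of four wave fronts, which must therefore tend to its Minkowski value, a scalar. This forces $A$ to be scalar.

Section 2 collects the facts about plane waves that we use. In section 3 we find the causal boundary, prove (A) and compare with earlier criteria. In section 4 we prove (B) and (C), and apply them to the eleven dimensional wave. Section 5 contains our conclusions.

\section{Remarks on plane waves}

The material in this section is standard; see \cite{fs,hs} for the geometry and \cite{coppel} for the Sturm theory.

\subsection{Conjugate points}

We call the value of $u$ at a point its \emph{level}, and the null lines of constant $u$ and $x$ \emph{$v$-lines}. Curves are piecewise $C^1$. A future timelike curve can be parametrized by $u$, and obeys $\dot v>\frac12(\dot x^2-x^TAx)$. So $z$ is in the timelike past of $z'$, written $z\ll z'$, exactly when $u<u'$ and some path from $x$ to $x'$ has
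\be
S[x]=\frac12\int_u^{u'}(\dot x^2-x^TAx)\,du<v'-v .
\label{action}
\ee
In particular a $v$-line eventually enters the future of any point of lower level.

Let $\sigma(s)$ be the first point conjugate to $s$ on its right, with $\sigma(s)=b$ if there is none. The lowest Dirichlet eigenvalue of $-\partial_u^2-A$ on $[s,t]$ is continuous in the endpoints, strictly decreases as the interval grows, and vanishes at $t=\sigma(s)$. Hence $\sigma$ is continuous and nondecreasing, and it is strictly increasing where $\sigma<b$. For $t>\sigma(s)$ the action has a negative mode on $[s,t]$. Adding a large multiple of it to any path gives
\be
u(z')>\sigma(u(z))\quad\Longrightarrow\quad z\ll z' .
\label{focus}
\ee
The end $b$ is oscillatory exactly when $\sigma<b$ everywhere.

\subsection{Rosen coordinates}

Let $E(u)$ be a matrix solution of (\ref{jacobi}), invertible on an interval, with $E^T\dot E$ symmetric. Setting $x=Ey$ and $v=V+\frac12x^T\dot EE^{-1}x$ gives
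\be
ds^2=-2\,du\,dV+dy^TG\,dy,\qquad G=E^TE .
\ee
We call this a Rosen chart, and put $H=\int G^{-1}du$. The solution with $E(s)=0$, $\dot E(s)=1$ gives a chart on $(s,\sigma(s))$. By continuity of $\sigma$, every $[s,t]$ with $t<\sigma(s)$ lies inside a chart. Minimizing the action, two points of a chart satisfy $z\ll z'$ exactly when
\be
u<u',\qquad V'-V>\tfrac12(y'-y)^T\big(H(u')-H(u)\big)^{-1}(y'-y).
\label{cone}
\ee
This implies
\be
|y'-y|^2\le2\,\|H(u')-H(u)\|\,(V'-V),
\label{bound}
\ee
so timelike curves between two compact subsets of a chart stay in a compact subset of $M$.

For $s$ in the chart, $E\,(H-H(s))$ is another solution of (\ref{jacobi}). It gives a chart on either side of $s$, in which $H$ is replaced by
\be
-\big(H-H(s)\big)^{-1}.
\label{invert}
\ee
If $b$ is not oscillatory there is a chart reaching $b$. After applying (\ref{invert}), its $H$ is negative and increasing, so we may assume that it has a finite limit $H(b)$.

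\subsection{Definition of the boundaries}

Plane waves are strongly causal, and we use the causal boundary of \cite{gkp,mr2,fhs}. A TIP is the past of a future inextendible timelike curve, and a TIF is its time reverse. Let $\uparrow\! P$ be the interior of the set of points lying in the future of all of $P$, and define $\downarrow\! F$ dually. A boundary point is a pair $(P,F)$ of a TIP and a TIF, with $P$ maximal among indecomposable past sets in $\downarrow\! F$, and $F$ maximal in the same sense in $\uparrow\! P$. A TIP or TIF with no partner is paired with the empty set. One sets $(P,F)\ll(P',F')$ if $F$ meets $P'$.

A pair $(P,F)$ is a limit of $(P_k,F_k)$ if $P$, when nonempty, lies in $\liminf P_k$ and is a maximal indecomposable past set in $\limsup P_k$, and the same holds for $F$. Closed sets are those containing all limits of their sequences.

A \emph{continuous conformal extension} is a connected Hausdorff smooth manifold $\tilde M$ containing $M$ as a proper open submanifold, with a continuous nondegenerate Lorentzian metric $\tilde g$ that is conformal to (\ref{wave}) on $M$. Nothing is assumed about the conformal factor at the boundary, and no symmetry of $M$ has to extend.

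\section{The causal boundary of a general plane wave}

\subsection{The ideal points}

Write $P_c=\{u<c\}$ and $F_c=\{u>c\}$, so that $P_b=F_a=M$. Let $\gamma$ be a future inextendible timelike curve, and let $c=\sup_\gamma u$.

If $c=b$ and this end is oscillatory, (\ref{focus}) gives $I^-(\gamma)=M$. In all other cases the final part of $\gamma$ lies in a Rosen chart in which $H(c)$ is finite. Along it $V$ increases, and there are two possibilities.

Suppose $V\to\infty$. Applying (\ref{bound}) from a point of $\gamma$ of level $s$ gives $\limsup|y|^2/V\le2\|H(c)-H(s)\|$. Since $s$ can be arbitrarily close to $c$, we get $|y|^2/V\to0$. By (\ref{cone}), every point of the chart with $u<c$ is then in the past of $\gamma$, so $I^-(\gamma)=P_c$.

Suppose instead that $V$ has a finite limit $V_b$. By (\ref{bound}), $y$ also has a limit $y_b$. As $\gamma$ has no endpoint in $M$, we must have $c=b$. Taking the limit in (\ref{cone}), $I^-(\gamma)$ meets the chart in the set
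\be
V<V_b-\tfrac12(y-y_b)^T\big(H(b)-H(u)\big)^{-1}(y-y_b),
\label{plane}
\ee
and it is the past of this set. Different values of $(V_b,y_b)\in\R^{n+1}$ give different sets.

All these possibilities are realized by curves with constant $y$. So the TIPs are the $P_c$ with $a<c\le b$, together with the family (\ref{plane}) exactly when $b$ is not oscillatory. The TIFs follow by reversing time.

\subsection{Identifications and dimension}

Let $c<b$. By (\ref{focus}), a point of level $t>\sigma(c)$ is in the future of all of $P_c$. A point of level $c\le t<\sigma(c)$ shares a chart with some level below $c$, and by (\ref{cone}) the points of that level with large $V$ are not in its past. Thus $\uparrow\! P_c=F_{\sigma(c)}$, which is empty if $\sigma(c)=b$. Dually, $\downarrow\! F_{\sigma(c)}=P_c$ when $\sigma(c)<b$. TIPs that reach the end $b$ have empty common future. The boundary therefore consists of:
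\begin{itemize}
\item the points $(P_c,F_{\sigma(c)})$ with $\sigma(c)<b$;
\item the unpaired $P_c$ with $c<b$, $\sigma(c)=b$, and the unpaired $F_t$ with $a<t<b$ and $t$ outside the range of $\sigma$;
\item the points $i^+=(M,\emptyset)$ and $i^-=(\emptyset,M)$;
\item a copy of $\R^{n+1}$ for each end that is not oscillatory.
\end{itemize}

If both ends oscillate, $\sigma$ is a homeomorphism of $(a,b)$, and the second and fourth items are absent. The boundary is then parametrized by $c\in[a,b]$, with $i^\pm$ at the ends. Two of its interior points are timelike related only if $c'>\sigma(c)$, so the line is locally null.

It remains to check the topology. A limit of a sequence is a limit of each of its subsequences. So an injective map from a compact metric space into the boundary is an embedding, provided the image of each convergent sequence has the image of its limit as its only limit. For the line this is immediate, since the sets involved are half spaces.

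For the family (\ref{plane}), recall that the translations of $y$ and $V$ extend to isometries of $M$. A convergent sequence of parameters thus gives $P_k=h_k(P)$, with isometries $h_k$ tending to the identity. Then $P\subset\liminf P_k$ and $\limsup P_k\subset\bar P$. Any open subset of $\bar P$ lies in $P$, so $(P,\emptyset)$ is the only limit. Every cube in $\R^{n+1}$ is therefore embedded. This proves (A).

\subsection{Comments on examples and earlier criteria}

The half spaces $P_c$, and their pairing by focusing, go back to \cite{mr,hr}, and the action method is that of \cite{fs}. What (A) adds is the complete structure at the ends. Theorem 8.4 of \cite{fs} obtains a line when one transverse direction decouples and $A_{11}\ge\lambda^2/(u^2+1)$ at large $|u|$, with $\lambda>1/2$. That paper also has an example at $\lambda=1/2$ with a larger boundary. Here are some cases that (A) decides.

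\begin{itemize}
\item Let $A$ be periodic and not identically zero, with mean $\bar A$ obeying ${\rm tr}\,\bar A\ge0$. Then the boundary is a line. It suffices to find a periodic path with negative action per period, since cutting it off after many periods costs a bounded amount. If $\bar A$ has a positive eigenvalue, take the constant eigenvector. Otherwise $\bar A=0$. Take $x=e+\epsilon A(u)e$ with $Ae\not\equiv0$, whose action per period is $-\epsilon\int|Ae|^2du+O(\epsilon^2)$. This covers every nonflat periodic vacuum wave, of any polarization and however weak.

\item Let $A={\rm diag}(A_{11},0,\dots,0)$, with $A_{11}=1/(4u^2)+\kappa/(u\log|u|)^2$ at large $|u|$. The substitution $|u|=e^t$, $x_1=e^{t/2}w$ gives $w''+\kappa w/t^2=0$. So the boundary is a line exactly when $\kappa>1/4$, and both behaviours occur at the critical value $\lambda=1/2$.

\item For a Penrose limit, (\ref{jacobi}) is the deviation equation of the original null geodesic \cite{bbop}. The boundary is a line exactly when that geodesic has conjugate pairs arbitrarily far along both of its ends.
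\end{itemize}

Cairo \cite{cairo} has shown that a vacuum pp-wave on $\R^4$ is strongly causal only if it is a plane wave. So in four dimensions our list covers every such pp-wave for which the causal boundary is defined.

\section{The Penrose diagram}

\subsection{Conformally flat waves}

Let $A=\omega(u)\cdot1$ on an open interval $J$. Take a complex solution $\rho e^{i\theta}$ of $\ddot x+\omega x=0$ with $\rho^2\dot\theta=1$, and put $x=\rho\xi$, $v=\nu+\frac12\rho\dot\rho\,\xi^2$. Then
\be
ds^2=\rho^2\big(-2\,d\theta\,d\nu-\xi^2d\theta^2+d\xi^2\big),
\ee
and consecutive conjugate points differ by $\pi$ in $\theta$. With $\zeta=1+\xi^2+2i\nu$, the embedding of \cite{bn} can be written as
\be
\psi=\theta+\arg\zeta,\qquad w_0=e^{i\theta}\frac{\zeta-2}{|\zeta|},\qquad \vec w=\frac{2\xi}{|\zeta|},\qquad |w_0|^2+\vec w^{\,2}=1 .
\label{esu}
\ee
The metric $-d\psi^2+|dw_0|^2+d\vec w^{\,2}$ of $\R\times S^{n+1}$ pulls back to $4\rho^{-2}|\zeta|^{-2}ds^2$. We have $e^{i\psi}-w_0=2e^{i\theta}/|\zeta|$ and $|\psi-\theta|<\pi/2$. For $\theta\in\R$ the image is the complement of the null line $w_0=e^{i\psi}$. If $J=(a,b)$, this is already a smooth extension of $M$.

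Suppose only that $J$ contains a conjugate pair. Then $\theta(J)$ contains a closed interval of length $\pi+2\epsilon$, centred at some $\psi_0$. The band $|\psi-\psi_0|<\epsilon$, with the null line removed, is identified by (\ref{esu}) with an open subset of $M$. Glue the whole band to $M$ along this subset. A sequence approaching the line has $|\zeta|\to\infty$ while $u$ stays in a compact subset of $J$, so it has no limit in $M$. The result is therefore Hausdorff. The two conformal factors can be joined by a partition of unity, and we obtain a smooth extension.

This proves sufficiency in (B) and (C). We now turn to necessity.

\subsection{The neighbourhood of a boundary point}

Let $\tilde M$ be a continuous conformal extension. We begin as in Sbierski's work on isometric extensions \cite{sbierski}, from which we also borrow the use of timelike homotopies.

In a small chart around a point $p'\in\partial M$, pick a point $r$ such that the straight segments from $r$ to $p'$ and to nearby points are timelike. If $r\in M$, the segment from $r$ to $p'$ leaves $M$. If not, a segment from a point of $M$ near $p'$ to $r$ does. So there is a curve $\gamma$ in $M$ that ends at a point $p\notin M$ and is timelike up to and including $p$. Reflecting $(u,v)\to(-u,-v)$ if necessary, we take it future directed. Let $u_0=\sup_\gamma u$.

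Choose coordinates $(T,X)\in\R\times\R^{n+1}$ centred at $p$, with $\tilde g(p)=-dT^2+dX^2$ and $\gamma$ on the negative $T$ axis. Lines of constant $X$ will be called vertical. In a small ball $U$, vectors with $|dX|\le\frac12|dT|$ are timelike, and causal vectors obey $|dX|\le2|dT|$. Define
\be
z\prec z'\iff|\Delta X|<\tfrac12\Delta T,\qquad z\preceq z'\iff|\Delta X|\le2\Delta T ,
\ee
with $\Delta$ denoting $z'-z$. Take $q=(-\delta,0)\in\gamma$, and put
\be
N=\{z:\ q\prec z,\ T<\delta\},\qquad W=\{z:\ q\preceq z,\ T\le\delta\},
\ee
with $\delta$ so small that the compact set $W$ lies in $U$. The symbol $\ll$ continues to refer to $M$, and $[q,z]$ is the straight coordinate segment. We need two observations.

\medskip\noindent
(H) \emph{Let $z\in N$ with $[q,z]\subset M$. If $u(z)<\sigma(u(q))$ or $u(z)>\sigma(\sigma(u(q)))$, then every timelike curve of $M$ from $q$ to $z$ lies in $W$.}

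\medskip
First, any two such curves are homotopic through timelike curves. In the first case they lie in a Rosen chart. The condition $\dot V>\frac12\dot y^TG\dot y$ is convex, so we can interpolate linearly.

In the second case $S$ is negative definite on a plane spanned by two modes with disjoint supports. Let $x_0,x_1$ obey (\ref{action}). For $\beta$ on a large enough circle in this plane, all the paths $(1-s)x_0+sx_1+\beta$ with $0\le s\le1$ obey it too. Each $x_i$ can be moved to this circle along $x_i\pm t\beta$ without increasing the action, by choosing the sign. So the paths obeying (\ref{action}) are connected. Each has a timelike lift obtained by spreading the excess of $v$ uniformly, and the timelike lifts of a given path form a convex set.

Now take a homotopy starting from $[q,z]$. The set of parameters for which the curve lies in $U$ is open. Such a curve lies in $W$, so the set is also closed. This proves (H).

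\medskip\noindent
(E) \emph{Consider a family of upward, future directed vertical segments in $M\cap U$, each ending at a point outside $M$. Suppose the past of each is a set $P_c$, $c\le b$, and timelike curves of $M$ between their points stay in $W$. Then their values of $X$ form a set of measure zero.}

\medskip
The pasts are nested. So given two segments, every point of one of them is in the past of a point of the other, and their endpoints are related by $\preceq$. On the set of endpoints $X$ is thus a Lipschitz function of $T$, and its image in $\R^{n+1}$ has measure zero.

We can now exclude the case in which $u_0=b$ and $b$ is oscillatory. There $I^-(\gamma)=M$, so each point of $I^+(q)$ lies on a timelike curve from $q$ to a point of $\gamma$ near $p$. By (H), $I^+(q)\subset W$. Every upward vertical line from the open set $I^+(q)$ must then leave $M$, and by section 3.1 its past is some $P_c$. This contradicts (E).

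In the remaining cases set $u_*=\sigma(u(q))$. For small $\delta$ we have $u_*>u_0$ if $u_0<b$, and $u_*=b$ if $u_0=b$. Let $R$ be the connected component of $\{z\in N\cap M:\ u<u_*\}$ containing the part of $\gamma$ beyond $q$. It has the following properties.

\medskip\noindent
(R1) \emph{If $z\in R$ then $[q,z]\subset M$, and so $q\ll z$.} The set of such $z$ is open and nonempty. It is closed in $R$, because by (\ref{bound}) the segments $[q,z_k]$, for $z_k\to z\in R$, lie in one compact subset of $M$. In particular $R$ lies in the single Rosen chart on $(u(q),u_*)$.

\medskip\noindent
(R2) \emph{A past directed $\tilde g$-timelike curve in $N$ that starts at $z\in R$ stays in $R$.} While in $R$ it lies between $q$ and $z$, hence in a compact subset of $M\cap\{u\le u(z)\}$. So it has no first point outside $R$. In particular, if $w\in N$ and $w\prec z$, then $w\in R$ and $w\ll z$.

\medskip\noindent
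(R3) \emph{Timelike curves of $M$ between points of $R$ stay in $W$, so $z\ll z'$ implies $z\preceq z'$ on $R$.} Add $[q,z]$ to the curve and use (H).

\medskip
An upward vertical line that leaves $R$ inside $N$ either has $u\to u_*$ there, or else leaves $M$ with $\sup u<u_*$. By (E) the second possibility occurs only for a set of $X$ of measure zero. Call the other vertical lines \emph{generic}.

\medskip\noindent
(R4) \emph{Take a generic vertical line at a small distance $d>0$ from a point $w\in N$, and consider its part with $|T-T(w)|\le3d$. If $w\in R$, this part meets the level $u(w)$ inside $R$. If $w$ is the limit as $v\to\infty$ of a $v$-line in $R$ of level $c$, it meets every level in $[c,u_*)$ inside $R$.}

\medskip
Its bottom point is $\prec w$, so by (R2) it lies in $R$, below the level $u(w)$ or $c$. If the line leaves $R$ before its top point, then $u\to u_*$ and we are done. Otherwise the top point $z\in R$ has $w\prec z$. In the first case this gives $u(z)>u(w)$. In the second case (R2) would put all the far points of the $v$-line in the past of $z$, which contradicts (\ref{cone}).

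\subsection{Behaviour of the $v$-lines}

A $v$-line through a point of $R$ stays in $R$ as long as it stays in $N$. Followed downward it must leave $N$, since it leaves $I^+(q)$. Followed upward it either leaves $N$ or, being a causal curve with bounded $T$, converges to an endpoint.

Say that the $v$-lines of a given set of levels are \emph{long} at $p_0\in N$ if there is an $\eta>0$ such that each of them that meets $R$ within distance $\eta$ of $p_0$ continues in $R$ over the whole range $|T-T(p_0)|\le\eta$. For small $\eta$ this can fail only through an upper endpoint within $10\eta$ of $p_0$. We distinguish two cases.

\medskip\noindent
Case I. \emph{There are $v$-lines in $R$, of levels $c_k<u_0$, with endpoints $e_k\to p$.}

This always holds if $u_0<b$. Indeed, take the $v$-line through $z\in\gamma$. It lies in $P_{u_0}=I^-(\gamma)$, so by (R3) its points $w$ above $z$ obey $z\preceq w\preceq p$ while they are in $R$. This region shrinks to $p$ as $z\to p$. So the line never leaves $N$ upward, and its endpoint tends to $p$.

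For any $z\in\gamma$, the points of $R$ close enough to $p$ have level above $u(z)$, by (R2). Hence $c_k\to u_0$ and $e_k\ne p$. We can therefore choose $j,k$ with $c_j<c_k$ and with distinct $e_j,e_k\in N$. By (R3), $e_j\preceq e_k$, so $T(e_j)<T(e_k)$. For the same reason every $v$-line in $R$ of level above $c_k$ that has an endpoint in $N$ has it at $T\ge T(e_k)$.

Put $p_0=e_j$ and $c_*=c_k<u_0$. The $v$-lines of levels in $(c_*,u_*)$ are long at $p_0$. By (R4), for every $[s_-,s_+]\subset(c_*,u_*)$ there are vertical segments in $R$ which shrink to $p_0$, and on each of which $u$ runs over $[s_-,s_+]$. This is the thin layer mentioned in the introduction.

\medskip\noindent
Case II. \emph{There are no such lines.} Then $u_0=b$, and the $v$-lines of all levels are long at $p_0=p$.

\subsection{The cross ratio in the scaling limit}

For four levels $s_1<s_2<s_3<s_4$ in a Rosen chart, put $H_{ji}=H(s_j)-H(s_i)$. For four numbers $\tau_1<\dots<\tau_4$, put $\tau_{ji}=\tau_j-\tau_i$. Define
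\be
C=H_{41}H_{21}^{-1}H_{32}H_{43}^{-1},\qquad \chi=\frac{\tau_{41}\tau_{32}}{\tau_{21}\tau_{43}} .
\ee
Cross ratios of this kind are studied in \cite{hs}. The solution of (\ref{jacobi}) that vanishes at $s_i$ with unit derivative has the value $K_{ji}=E(s_j)H_{ji}E(s_i)^T$ at $s_j$. So $C$ is conjugate to $K_{41}K_{21}^{-1}K_{32}^TK_{43}^{-1}$, and its eigenvalues do not depend on the chart. We will show the following.

\medskip\noindent
(X) \emph{For each $k$ let $z^k_1,\dots,z_4^k\in R$ lie on one vertical line, at heights $T(z_1^k)+h_k\tau_i^k$. Suppose $z_1^k\to p_0$, $h_k\to0^+$, and $\tau_i^k\to\tau_i$ with $0=\tau_1<\dots<\tau_4$. Suppose the $v$-lines of the levels $s_i^k=u(z_i^k)$ are long at $p_0$. Then all eigenvalues of $C(s_1^k,\dots,s_4^k)$ tend to $\chi$.}

\medskip
It is enough to prove this along some subsequence of any given subsequence, so we pass to subsequences freely. Rescale the coordinates by $z\mapsto(z-z_1^k)/h_k$. The light cones converge to those of the constant metric $\tilde g(p_0)$. Let $z_k,z_k'\in R$ have rescaled limits $\hat z,\hat z'$. Then:
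\begin{itemize}
\item[(i)] If $\hat z'$ is in the timelike future of $\hat z$, then $z_k\ll z_k'$ for large $k$. This is (R2) applied to the straight segment.
\item[(ii)] If $z_k\ll z_k'$ for infinitely many $k$, then $\hat z'$ is in the causal future of $\hat z$. Indeed, by (R3) the connecting curves shrink to $p_0$.
\end{itemize}

Consider a sequence of $v$-lines of levels $s_i^k$, through points of $R$ with bounded rescaled coordinates. They are long and uniformly Lipschitz, so a subsequence converges to a causal curve defined for all rescaled times. Points of equal level are never related by $\ll$. By (i) no two points of the limit are timelike separated, so it is a complete straight null line.

The future of a complete null line is an open half space, and any complete null line avoiding that half space is parallel to the first. By (i), a limit line avoids the future of any limit line of equal or higher level. Hence all limit lines are parallel. Choose linear coordinates with
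\be
\tilde g(p_0)=-2\,d\hat u\,d\hat v+d\hat y^2,\qquad d\hat u(\partial_T)=1,
\ee
in which the limit lines have constant $\hat u$ and $\hat y$. The same argument shows that lines of equal level have equal $\hat u$, so those of level $s_i^k$ have $\hat u=\tau_i$.

Every value of $\hat y$ occurs at each of the four levels. To see this, choose generic vertical lines converging to the vertical line through a point with the required $\hat y$ and with $\hat u=\tau_i$. By (R4) they meet the level $s_i^k$ at bounded rescaled height. The intersection points converge to the chosen point, since their limit has $\hat u=\tau_i$. We may thus fix sequences of $v$-lines $\lambda_{i\alpha}$, $\alpha=0,\dots,n$, of level $s_i^k$, whose limits have $\hat y=0$ for $\alpha=0$, and $\hat y$ equal to the $\alpha$-th unit vector otherwise.

For two of these lines at different levels $i$ and $j$, put
\be
D_k=\tfrac12(y'-y)^TH_{ji}^{-1}(y'-y),\qquad \hat D=\frac{|\hat y'-\hat y|^2}{2\tau_{ji}} .
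\ee
By (\ref{cone}), the light cone of a point on the first line meets the second line where $V$ has changed by $D_k$. If the first point has a rescaled limit, then so does the second, and $\hat v$ changes by $\hat D$. Indeed, by (i) and (ii), for any $\epsilon>0$ the second point is eventually trapped between points of its line whose limits have $\hat v$ changed by $\hat D\pm\epsilon$.

Now follow light cones around a closed chain of our lines, with consecutive lines at different levels. We return to the initial line with $V$ shifted by the sum $\Sigma_k$ of the $D_k$, and in the limit $\hat v$ is shifted by the sum $\hat\Sigma$ of the $\hat D$. So if $\hat\Sigma\ne0$, then $\Sigma_k$ has the sign of $\hat\Sigma$ for large $k$.

Chains can be reversed, repeated, and joined by a path traversed in both directions. The sign statement therefore holds for all integer combinations of chains. Comparing with rational multiples of one fixed chain with $\hat\Sigma>0$, we find numbers $\kappa_k>0$ such that
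\be
\Sigma_k/\kappa_k\to\hat\Sigma\qquad\text{for every closed chain.}
\label{holonomy}
\ee

Apply this to $\lambda_{i0}\to\lambda_{j0}\to\lambda_{i\alpha}\to\lambda_{j\beta}\to\lambda_{i0}$, with $i<j$. Only the mixed terms survive in the sums:
\be
\Sigma_k=-(y_{i\alpha}-y_{i0})^TH_{ji}^{-1}(y_{j\beta}-y_{j0}),\qquad \hat\Sigma=-\delta_{\alpha\beta}/\tau_{ji}.
\ee
If $Y_i$ is the matrix with columns $y_{i\alpha}-y_{i0}$, then (\ref{holonomy}) says that
\be
B_{ij}=\kappa_k^{-1}\,Y_i^TH_{ji}^{-1}Y_j\ \longrightarrow\ \tau_{ji}^{-1}\cdot1 .
\ee
In particular the $Y_i$ are invertible for large $k$. The unknown $\kappa_k$, $Y_1$, $Y_2$ and $Y_3$ cancel in the product
\be
B_{14}^{-1}B_{12}\,(B_{23}^T)^{-1}B_{34}=Y_4^{-1}CY_4\ \longrightarrow\ \chi\cdot1 ,
\ee
and this proves (X).

\subsection{From the cross ratio to the profile}

The levels in (X) may collide as $k\to\infty$, so one more step is needed.

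\medskip\noindent
(F) \emph{Let $[s_-,s_+]$ lie in a Rosen chart, and let $\phi_k:[0,1]\to[s_-,s_+]$ be increasing homeomorphisms. Suppose that for every sequence of quadruples $\tau^k_1<\dots<\tau^k_4$ whose three gaps have bounded ratios, the eigenvalues of $C(\phi_k(\tau_i^k))$ differ from $\chi(\tau_i^k)$ by $o(1)$. Then $A$ is scalar on $[s_-,s_+]$.}

\medskip
Fix $m\in(s_-,s_+)$. Reversing the order of four points replaces $C$ by a conjugate of $C^T$. So we may reverse both intervals if necessary, and assume along a subsequence that
\be
r_k=1-\phi_k^{-1}(m)\le\tfrac12,\qquad r_k\to r_* .
\ee
Use the variable $r=r_k/(1-\tau)\in[r_k,\infty)$, and define
\be
\Theta(s)=\big(H(s_+)-H(s)\big)^{-1},\qquad \Phi_k(r)=\Theta(\phi_k(\tau))-\Theta(s_-).
\ee
The symmetric matrix $\Phi_k$ increases with $r$. It vanishes at $r_k$, and $\Phi_k(1)=Q$ is positive definite and independent of $k$.

For $s_4=s_+$ one has $C=(\Theta(s_2)-\Theta(s_1))^{-1}(\Theta(s_3)-\Theta(s_2))$. The hypothesis with $\tau_4=1$ therefore gives, for $r_k\le r<r'<r''$,
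\be
\Phi_k(r'')-\Phi_k(r')=\Big(\frac{r''-r'}{r'-r}+o(1)\Big)\big(\Phi_k(r')-\Phi_k(r)\big).
\label{affine}
\ee
This is meant as a two sided inequality of quadratic forms. It is uniform as long as $r'/r$ and $r''/r'$ stay in a compact subset of $(1,\infty)$.

The triples $(\frac12,1,r'')$ show that the $\Phi_k$ are locally bounded. By Helly's theorem a subsequence converges pointwise on $(r_*,\infty)$. By (\ref{affine}) the limit is affine,
\be
\Phi(r)=Q+(r-1)Z .
\ee
We claim that $Z=Q/(1-r_*)$. If $r_*>0$, this follows from the triple $(r_k,1,2)$.

If $r_*=0$, put $\Delta_j=\Phi_k(2^jr_k)-\Phi_k(2^{j-1}r_k)$. For large $k$, (\ref{affine}) gives $\Delta_{j+1}\ge\frac32\Delta_j$ for all $j\ge1$. Summing, $\Phi_k(2^jr_k)\le3\Delta_j$. Given $\epsilon>0$, choose $j$ with $\epsilon\le2^jr_k\le2\epsilon$. In the limit we get
\be
0\le\Phi(\epsilon)\le3\big(\Phi(2\epsilon)-\Phi(\epsilon/2)\big)=\tfrac92\,\epsilon Z .
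\ee
Letting $\epsilon\to0$ gives $Z=Q$, as claimed.

Thus the values of $\Phi$ fill the ray of positive multiples of $Q$. They are limits of points of the curve $\Theta(s)-\Theta(s_-)$, $s_-\le s<s_+$. The trace increases strictly from $0$ to $\infty$ along this curve, so it is a closed set with exactly one point for each value of the trace. It therefore coincides with the ray, and $\dot\Theta$ is a scalar function times $Q$.

By (\ref{invert}), $\dot\Theta^{-1}$ is the matrix $G=E^TE$ of another Rosen chart. In that chart $\dot G=2E^T(\dot EE^{-1})E$ is a scalar multiple of $G$, so $L=\dot EE^{-1}$ is scalar. Then $A=-\dot L-L^2$ is scalar, which proves (F).

\subsection{The result, and the eleven dimensional wave}

In Case I, take the vertical segments found in section 4.3, and let $\phi_k$ be $u$ as a function of the normalized height on the $k$-th segment. Then (X) supplies the hypothesis of (F). So $A$ is scalar on $(c_*,u_*)$, where $c_*<u_0$.

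If $u_0<b$ we can let $q\to p$, so that $u_*\to\sigma(u_0)$. We conclude, for any plane wave, that \emph{if a timelike curve reaches the boundary of a continuous conformal extension at a level $u_0<b$, then $A$ is scalar on $(c,\sigma(u_0))$ for some $c<u_0$.}

If both ends oscillate, section 4.2 shows that $u_0<b$. For $c<s<u_0$, the interval $(c,\sigma(u_0))$ contains the conjugate pair $s,\sigma(s)$. This completes the proof of (B).

The homogeneous plane waves are \cite{bo}
\be
A=e^{uf}A_0e^{-uf},\quad u\in\R,\qquad\text{or}\qquad A=u^{-2}e^{f\log|u|}A_0e^{-f\log|u|},\quad \pm u>0,
\ee
with $A_0$ constant and $f$ constant and antisymmetric. In Case I, $A$ is scalar on an interval, hence everywhere. In Case II, fix $[s_-,s_+]\subset(u(q),b)$ and push it towards $b$ by translations of $u$ for the first family, or by dilations for the second. These change the $K_{ji}$ only by a common rotation and a common factor, so they preserve the eigenvalues of $C$. The pieces of $\gamma$ lying over the displaced intervals shrink to $p$, and (X) applies to them. Pulling back to $[s_-,s_+]$ and using (F), we again find that $A$ is scalar. This completes the proof of (C).

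Let us apply this to the maximally supersymmetric wave in eleven dimensions. Here $A$ has three eigenvalues $\mu^2/9$ and six eigenvalues $\mu^2/36$. Both ends oscillate, with $\sigma(u)=u+3\pi/\mu$, so the causal boundary is a line, as found in \cite{mr}. But $A$ is nowhere scalar, so there is no continuous conformal extension. The deformed Einstein universe proposed in \cite{bn} therefore cannot be continued, with a continuous nondegenerate metric, to any point of the line. The reason is that the deformation depends on lightcone time, and a whole range of lightcone times occurs arbitrarily close to a boundary point, as (\ref{esu}) already shows in ten dimensions.

The same conclusion holds for every vacuum wave with a line boundary. A traceless scalar matrix vanishes, and an interval on which $A=0$ has no conjugate pair. On the other hand, a small bump of compact support added to $A=1$ leaves the wave extendible, so the condition in (B) is strictly weaker than conformal flatness.

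Finally, let us comment on related results. Timelike complete spacetimes have no continuous \emph{isometric} extension \cite{ms}. This does not imply (B), since completeness is not conformally invariant, and the ten dimensional wave is both complete and conformally extendible. The argument reported in \cite{mr3} concerns smooth compactifications of nonsingular homogeneous waves. Statements (B) and (C) need no derivatives of the metric and no compactness, and (B) needs no homogeneity. Since an isometric extension is in particular conformal, (C) also shows that the singular waves $A=A_0/u^2$, with $A_0$ not scalar, have no continuous isometric extension through $u=0$.

\section{Discussion and conclusions}

We have found the causal boundary of an arbitrary plane wave. Each end of lightcone time contributes a single point if (\ref{jacobi}) oscillates there, and an additional family of $n+1$ dimensions if it does not. The one dimensional boundary of \cite{bn} is thus equivalent to repeated focusing, and requires neither supersymmetry nor a positive lower bound on the profile.

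The Penrose diagram of \cite{bn} is much more special. A point of the line can be reached by a timelike curve in a continuous conformal extension only if the wave is conformally flat over a full focusing interval, and all of its points can be reached only if the wave is conformally flat everywhere. A holographic description of the eleven dimensional wave on its null line would therefore have to use the causal boundary, because there is no conformal one.

We have not classified conformal extensions through a nonoscillatory end of an inhomogeneous wave, although (X) gives a necessary condition there. We have also not treated the nonquadratic profiles considered in \cite{hr,fs}, or the string interactions studied in \cite{bn}. The step leading to (\ref{holonomy}) uses little more than the null Killing vector, and it would be interesting to apply it to general pp-waves.

\end{document}
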